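# Sharp extinction times and rigidity of balls for the fourth-order total variation flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giga, Kuroda and Łasica computed the extinction time of the flow $u_t=-\Delta\operatorname{div}(\nabla u/|\nabla u|)$ starting from a ball, and decided which radial sets are calibrable. We remove the symmetry assumption from their results on extinction and on exterior domains. In $\mathbb R^3$, every nonnegative solution loses mass at the exact rate $8\pi$, and balls are the only sets whose characteristic functions keep their form. In every dimension $n\ge3$ we bound the extinction time by a scale-critical norm, with the optimal constant. We also prove finite-time extinction on the torus for $n\ge5$, at the optimal integrability exponent. Finally, with constant signature, no exterior domain in $\mathbb R^2$ is calibrable, only complements of balls are calibrable in $\mathbb R^3$, and all nearly round exterior domains are calibrable for $n\ge4$.

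## 1. Introduction

Let $X$ be $\mathbb R^n$ or $\mathbb T^n=\mathbb R^n/\mathbb Z^n$, with $n\geq 3$. On $\mathbb R^n$, let $\mathcal H=D^{-1}$ be the dual of
$$D^1_0=\{\varphi\in L^{2n/(n-2)}:\nabla\varphi\in L^2\},$$
where $D^1_0$ is normed by $\|\nabla\varphi\|_2$. On $\mathbb T^n$, let $\mathcal H$ be the corresponding space of mean-zero $H^{-1}$ distributions. The equation
$$u_t=-\Delta\operatorname{div}\frac{\nabla u}{|\nabla u|}$$
is the gradient flow in $\mathcal H$ of the total variation $TV$ [8, 9]. We write $u(t)=S_tu_0$ for the solution and
$$T^*(u_0)=\inf\{t:u(t)=0\}\in[0,\infty]$$
for its extinction time. Throughout, $\omega_n=|B_1|$, and measurable sets are identified up to null sets.

### Previous results

Giga, Kuroda and Łasica [9, Theorem 4] showed that for $n\ge3$ the solution starting from $a\mathbf 1_{B_R}$, $a>0$, remains a multiple of the characteristic function of a ball, and that
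$$T^*(a\mathbf 1_{B_R})=\frac{aR^3}{n(4n-10)}.\tag{1.1}$$
They also showed that the complement of a ball is calibrable if and only if $n\neq2$ [9, Theorem 3].

For general data, Giga and Kohn [8] bounded $T^*$ on the torus for $n\le4$, in terms of negative Sobolev norms. Giga, Kuroda and Matsuoka [11] extended this to the Dirichlet problem. The survey [10] extends these estimates to fractional equations. It also announces a further, formal argument for extinction. I have not compared that argument with the present one, and I know of no rigorous version of it. An abstract lower bound for $T^*$ is given in [5, Proposition 6.9].

### New results

**Theorem 1 (exact mass law and rigidity in $\mathbb R^3$).** Let $0\le u_0\in\mathcal H\cap L^1_{\rm loc}(\mathbb R^3)$ and $M=\int u_0\in[0,\infty]$.

(a) For all $t\ge0$ we have $u(t)\ge0$ and
$$\int u(t)=(M-8\pi t)_+ .$$
In particular, $T^*(u_0)=M/(8\pi)$.

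(b) If $M<\infty$, then for a.e. $t\in(0,T^*)$ the set $\{u(t)>0\}$ is a ball or has infinite measure.

(c) Let $u_0=a\mathbf 1_E$ with $a>0$ and $0<|E|<\infty$. Then $u(t)$ is a multiple of a characteristic function for all small $t>0$ if and only if $E$ is a ball.

For a ball, (a) gives $T^*=aR^3/6$, which is (1.1) with $n=3$.

To treat all dimensions, put
$$\alpha=\frac{n-3}{n},\qquad c_n=n(n-1)\,\omega_n^{3/n},\qquad N(f)=\sup_{0<|E|<\infty}\frac{\int_Ef}{c_n|E|^\alpha}\quad(f\ge0).$$
For $n=3$ we have $N(f)=\|f\|_1/(8\pi)$. For $n\ge4$, $N(|f|)$ is a norm on the weak Lebesgue space $L^{n/3,\infty}$. In all cases $N(f)\le\|f\|_{n/3}/c_n$.

**Theorem 2 (sharp extinction bound).** Let $n\ge3$ and $u_0\in\mathcal H\cap L^1_{\rm loc}(\mathbb R^n)$.

(a) For all $b\ge0$ and $t\ge0$,
$$N\big((u(t)-b)_+\big)\le\Big(N\big((u_0-b)_+\big)-t\Big)_+ .$$
Consequently,
$$T^*(u_0)\le\max\{N(u_0^+),N(u_0^-)\}.\tag{1.2}$$

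(b) In no dimension can the right side of (1.2) be multiplied by a constant smaller than $1$.

(c) If $u_0\ge0$ is radial and nonincreasing, then
$$\frac{n-1}{n(n-2)}\,N(u_0)\le T^*(u_0)\le N(u_0).$$
Thus such a solution vanishes in finite time if and only if $N(u_0)<\infty$.

**Theorem 3 (the torus in high dimensions).** Let $n\ge5$. Every mean-zero $u_0\in L^{n/3,\infty}(\mathbb T^n)$ belongs to $\mathcal H$ and satisfies
$$T^*(u_0)\le C(n)\,N(|u_0|).$$
For each $1\le q<n/3$ there is $u_0\in L^q(\mathbb T^n)\cap\mathcal H$ with $T^*(u_0)=\infty$.

Now let $n\geq2$. An *exterior domain* is a connected set $U=\mathbb R^n\setminus\overline\Omega$, where $\Omega$ is nonempty, bounded, open and smooth. Let $\nu$ be the outer normal of $\Omega$, let $A$ be the second fundamental form of $\partial\Omega$, and let $H=\operatorname{div}_{\partial\Omega}\nu$. Following [9], $U$ is *calibrable with constant signature* if there is a vector field $Z$ on $U$ with $\nabla\operatorname{div}Z\in L^2(U)$ and
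$$|Z|\le1,\quad \Delta\operatorname{div}Z=\text{const}\ \text{ in }U,\qquad Z\cdot\nu=1,\quad\operatorname{div}Z=H\ \text{ on }\partial\Omega.\tag{1.3}$$
The other constant signature corresponds to $-Z$.

**Theorem 4 (calibrable exterior domains).** With constant signature:

(a) no exterior domain in $\mathbb R^2$ is calibrable;

(b) an exterior domain in $\mathbb R^3$ is calibrable if and only if $\Omega$ is a ball;

(c) for $n\ge4$, the exterior of $\Omega=\{r\theta:\theta\in \mathbb S^{n-1},\ 0\le r<\rho(\theta)\}$ is calibrable for every smooth $\rho$ with $\|\rho-1\|_{C^5}$ sufficiently small.

The evolution in $\mathbb R$ and $\mathbb R^2$ is not treated here.

### Method and credit

We test one implicit Euler step with the heat flow of a superlevel set. This shows that the mass above a level decreases at a rate at least $\int|A|^2$ of that level set, in a relaxed sense. Sharp geometric inequalities then give sharp rates.

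Testing one gradient flow with another is a known device [4, 13]. For the Wasserstein flow of $TV$, maximum principles and the monotonicity of convex integrals appear in [6, 12]. I therefore make no priority claim for the mere monotonicity of $L^q$ norms obtained below. The new ingredient is the curvature term in Theorem 8, with its sharp constant. The use of weak Lebesgue norms follows the theory of fast diffusion [15]. Theorem 1(a) has an analogue for the second-order flow on the line [3].

## 2. Preliminaries

We write $(\cdot,\cdot)$ for the inner product of $\mathcal H$ and $P$ for perimeter, and we set
$$\Phi_f(s)=\int(f-s)_+ .$$
On the torus, a function is replaced by its mean-zero part whenever it is regarded as an element of $\mathcal H$. The space $L^{2n/(n+2)}$ embeds in $\mathcal H$. Elements of $\mathcal H$ with finite total variation lie in $L^{n/(n-1)}$; for $\mathbb R^n$ this is [9, Lemma 6].

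We use the following standard facts [4]. Since $TV$ is convex and one-homogeneous,
$$g\in\partial TV(u)\iff (g,u)=TV(u)\ \text{ and }\ (g,v)\le TV(v)\ \text{ for all }v\in\mathcal H.\tag{2.1}$$
The maps $S_t$ are odd contractions of $\mathcal H$. We have $-u'\in\partial TV(u)$ for a.e. $t$, and $TV(u(t))$ is nonincreasing. Hence
$$\frac{d}{dt}\frac12\|u\|_{\mathcal H}^2=-TV(u),\qquad TV(u(t))\le\frac{\|u_0\|_{\mathcal H}^2}{2t},\tag{2.2}$$
and, as in [5],
$$(u(t),v)\ge(u_0,v)-t\,TV(v)\qquad(v\in\mathcal H).\tag{2.3}$$
The resolvent $J_\tau=(I+\tau\partial TV)^{-1}$ satisfies $TV(J_\tau f)\le TV(f)$, and $J_\tau^{\lceil t/\tau\rceil}f\to S_tf$ in $\mathcal H$ as $\tau\to0$.

**Lemma 5.**

(i) If $v_k\to v$ in $\mathcal H$ and $\sup_k TV(v_k)<\infty$, then $v_k\to v$ in measure on all of $X$.

(ii) If $f\in\mathcal H\cap L^1_{\rm loc}$, there are $f_k\in C_c^\infty(X)\cap\mathcal H$ with $f_k\to f$ in $\mathcal H$ and $\Phi_{f_k}\le\Phi_f$ on $[0,\infty)$.

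(iii) On $\mathbb R^n$, if $0\le f\in\mathcal H\cap L^1_{\rm loc}$ and $0\le\varphi\in C^1\cap D_0^1$, then $(f,-\Delta\varphi)=\int f\varphi$.

*Proof.* (i) The difference $w=v_k-v$ satisfies
$$\|w-e^{\varepsilon\Delta}w\|_1\le C\sqrt\varepsilon\,TV(w),\qquad\|e^{\varepsilon\Delta}w\|_2\le\varepsilon^{-1/2}\|w\|_{\mathcal H}.$$
Apply Chebyshev's inequality, let $k\to\infty$, and then let $\varepsilon\to0$.

(ii) On the torus, mollify and use Jensen's inequality. On $\mathbb R^n$, let $\chi_R=\chi(\cdot/R)$ be a standard radially nonincreasing cutoff. We have
$$\|\nabla(\chi_R\varphi)\|_2\le\|\nabla\varphi\|_2+\|\nabla\chi\|_n\|\varphi\|_{2n/(n-2)}.$$
So multiplication by $\chi_R$ is uniformly bounded on $D^1_0$, and by duality on $\mathcal H$. Since $C_c^\infty$ is dense in both spaces, it converges strongly to the identity on both. Now mollify $\chi_Rf$. Neither operation increases $\Phi_f(s)$ for $s\ge0$.

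(iii) The identity holds with $\chi_R\varphi$ in place of $\varphi$. Let $R\to\infty$ and use monotone convergence. ∎

We shall pass from the discrete scheme to the flow through two limits:
$$J_\tau^{\lceil t/\tau\rceil}f\to S_tf\quad\text{when }TV(f)<\infty,\qquad\qquad S_tf_k\to S_tu_0,\tag{2.4}$$
where $f_k$ approximates $u_0$ as in (ii). By (i) and (2.2), both limits hold in measure for every $t>0$.

## 3. One implicit step

In this section $X$ is either space. For a relatively compact smooth open set $\Omega$, put
$$\mathcal A(\Omega)=\int_{\partial\Omega}|A|^2,\qquad \mathcal A(\emptyset)=0.$$
For a set $E$ of finite measure and perimeter, put
$$v_t=e^{t\Delta}\mathbf 1_E,\qquad D(E)=\liminf_{t\downarrow0}\frac{P(E)-TV(v_t)}{t}.$$
On $\mathbb R^n$, $v_t$ tends to zero at infinity. By Sard's theorem, $\{v_t>\sigma\}$ is therefore relatively compact and smooth for a.e. $\sigma\in(0,1)$.

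**Lemma 6.** We have
$$D(E)\ge\liminf_{t\downarrow0}\int_0^1\mathcal A(\{v_t>\sigma\})\,d\sigma\ge0.$$

*Proof.* All derivatives of $v$ lie in $L^1\cap L^\infty$, locally uniformly in $t>0$. Put $q=(|\nabla v|^2+\varepsilon^2)^{1/2}$. Integration by parts gives
$$-\frac d{dt}\int(q-\varepsilon)=\int\left(\frac{|D^2v|^2}{q}-\frac{|D^2v\,\nabla v|^2}{q^3}\right).$$
The integrand is nonnegative. Where $\nabla v\ne0$, let $\Pi$ be the orthogonal projection onto $(\nabla v)^\perp$. There the integrand is at least
$$\frac{|D^2v\,\Pi|^2}{q}\ge\frac{|\Pi\, D^2v\,\Pi|^2}{q}=\frac{|\nabla v|^2|A|^2}{q},$$
where $A$ is the second fundamental form of the level set through the point.

Integrate over $(t_0,t)$ and let $\varepsilon\downarrow0$. On the left use $0\le q-\varepsilon\le|\nabla v|$, and on the right use monotone convergence. The coarea formula gives
$$TV(v_{t_0})-TV(v_t)\ge\int_{t_0}^t\int_0^1\mathcal A(\{v_r>\sigma\})\,d\sigma\,dr.$$
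Since $TV(v_{t_0})\le P(E)$, the lemma follows by letting $t_0\downarrow0$ and dividing by $t$. ∎

**Lemma 7.** Let $f\in\mathcal H$ with $TV(f)<\infty$, let $u=J_\tau f$, and let $s>0$. Then $E=\{u>s\}$ has finite measure and perimeter, and
$$\Phi_u(s)+\tau D(E)\le\Phi_f(s).\tag{3.1}$$

*Proof.* Both $u$ and $g=(f-u)/\tau\in\partial TV(u)$ lie in $L^{n/(n-1)}$. In particular $|E|<\infty$.

Let $w_\varepsilon=\min\{(u-s)_+,\varepsilon\}\in L^1\cap L^\infty$. By the coarea formula,
$$TV(u)=TV(w_\varepsilon)+TV(u-w_\varepsilon).$$
By (2.1), the inequalities $(g,w_\varepsilon)\le TV(w_\varepsilon)$ and $(g,u-w_\varepsilon)\le TV(u-w_\varepsilon)$ add up to an equality. So both are equalities.

As $\varepsilon\downarrow0$, $w_\varepsilon/\varepsilon\to\mathbf 1_E$ in $L^{2n/(n+2)}$, hence in $\mathcal H$. Lower semicontinuity gives $P(E)\le(g,\mathbf 1_E)<\infty$. Since also $(g,v_t)\le TV(v_t)$, we obtain
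$$P(E)-TV(v_t)\le(g,\mathbf 1_E-v_t).$$

Now $\mathbf 1_E-v_t=-\Delta\psi_t$, where $\psi_t=\int_0^tv_r\,dr\in W^{1,2}\cap L^n$. Test functions are dense in $W^{1,2}\cap L^n$, so the right side equals $\int g\psi_t$. Because $\psi_t/t\to\mathbf 1_E$ in $L^n$, it follows that $D(E)\le\int_Eg$. Finally,
$$\Phi_u(s)=\int_E(f-s)-\tau\int_Eg\le\Phi_f(s)-\tau D(E).\qquad∎$$

Drop the term $D(E)$, iterate, and use (2.4) and Fatou's lemma. For $u_0\in\mathcal H\cap L^1_{\rm loc}$, on either space, we find that
$$t\mapsto\Phi_{u(t)}(s)\ \text{ is nonincreasing on }[0,\infty)\text{ for every }s\ge0.\tag{3.2}$$
The case $s=0$ follows by monotone convergence. The same holds for $-u$. In particular, the flow preserves nonnegativity and does not increase any $L^q$ norm, $1\le q\le\infty$.

## 4. The dissipation inequality in $\mathbb R^n$

For $E\subset\mathbb R^n$ of finite measure, define the relaxed curvature energy
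$$W(E)=\inf\Big\{\liminf_k\mathcal A(\Omega_k):\ \Omega_k\text{ bounded, open, smooth},\ |\Omega_k\triangle E|\to0\Big\}.$$
It is lower semicontinuous for the distance $|E\triangle E'|$.

**Theorem 8.** Let $n\ge3$ and $u_0\in\mathcal H\cap L^1_{\rm loc}(\mathbb R^n)$. For all $s,t>0$,
$$\int(u(t)-s)_++\int_0^tW(\{u(r)>s\})\,dr\le\int(u_0-s)_+.\tag{4.1}$$

*Proof.* In Lemma 6, $v_t\to\mathbf 1_E$ in $L^1$. Hence $|\{v_t>\sigma\}\triangle E|\to0$ for every $\sigma\in(0,1)$, and Fatou's lemma gives
$$D(E)\ge W(E).\tag{4.2}$$
Let $f\in C_c^\infty$ satisfy $\Phi_f\le\Phi_{u_0}$ on $[0,\infty)$, and let $\tau=t/m$. Summing (3.1) shows that $r\mapsto J_\tau^{\lceil r/\tau\rceil}f$ satisfies (4.1).

It remains to pass through the two limits (2.4). Suppose that functions $u_k$ satisfy (4.1) with a fixed right side, and that $u_k(r)\to u(r)$ in measure for every $r>0$, where $u$ is a solution.

By Lemma 5(i), $u$ is continuous in measure for $r>0$, so it has a jointly measurable representative. For all but countably many $s>0$, the set $\{(r,x):u(r,x)=s\}$ is null. For such $s$ and a.e. $r$,
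$$\limsup_k\big|\{u_k(r)>s\}\triangle\{u(r)>s\}\big|\le\lim_{\delta\downarrow0}\big|\{|u(r)-s|\le\delta\}\big|=0.$$
Here we used $u(r)\in L^{n/(n-1)}$. Lower semicontinuity of $W$ and Fatou's lemma give (4.1) for these $s$.

Any other $s>0$ is a decreasing limit of such values $s_j$. Since $|\{u(r)>s_j\}\triangle\{u(r)>s\}|\to0$, the same two facts give (4.1) at $s$. ∎

To bound $W$ from below we use two published results.

**(G1)** [1, Theorem 1.2 with $p=2$]. If $\Omega\subset\mathbb R^n$, $n\ge3$, is nonempty, bounded, open and smooth, then
$$\frac1{n\omega_n}\int_{\partial\Omega}\Big(\frac H{n-1}\Big)^2\ge\operatorname{cap}(\Omega)^{\frac{n-3}{n-2}}.$$
Here Newtonian capacity is normalized by $\operatorname{cap}(B_R)=R^{n-2}$. For $n=3$ this is Willmore's inequality $\int H^2\ge16\pi$.

**(G2)** [7, Theorem 1.1]. Let $\Sigma\subset\mathbb R^3$ be a smooth closed connected surface of area $4\pi$. Suppose that its trace-free second fundamental form $A^\circ$ is sufficiently small in $L^2$. Then there are a parametrization $\psi:\mathbb S^2\to\Sigma$ and a point $x_0$ with
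$$\|\psi-x_0-\mathrm{id}\|_{W^{2,2}(\mathbb S^2)}\le C\|A^\circ\|_{L^2(\Sigma)}.$$
By Sobolev embedding, the same bound holds in $L^\infty$.

In $\mathbb R^3$ we have $|A|^2=|A^\circ|^2+H^2/2$. If $\partial\Omega$ has $\ell$ components, Willmore's inequality therefore gives
$$\mathcal A(\Omega)\ge8\pi\ell+\int_{\partial\Omega}|A^\circ|^2.\tag{4.3}$$

**Lemma 9.** If $0<|E|<\infty$, then $W(E)\ge c_n|E|^\alpha$. If moreover $n=3$ and $W(E)=8\pi$, then $E$ is a ball.

*Proof.* Combine $|A|^2\ge H^2/(n-1)$, (G1), and the classical isocapacitary inequality $\operatorname{cap}(\Omega)\ge(|\Omega|/\omega_n)^{(n-2)/n}$. This gives $\mathcal A(\Omega)\ge c_n|\Omega|^\alpha$ for nonempty $\Omega$, and the first claim follows.

For the second claim, take $\Omega_k$ with $|\Omega_k\triangle E|\to0$ and $\mathcal A(\Omega_k)\to8\pi$. By (4.3), $\partial\Omega_k$ is connected for large $k$, and $\|A^\circ\|_{L^2(\partial\Omega_k)}\to0$. By (G2) and scaling, $\partial\Omega_k$ has a parametrization with
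$$|\psi_k(\theta)-x_k-r_k\theta|\le\varepsilon_kr_k,\qquad\varepsilon_k\to0.$$
Homotopy invariance of the degree gives
$$B_{(1-\varepsilon_k)r_k}(x_k)\subset\Omega_k\subset B_{(1+\varepsilon_k)r_k}(x_k).$$
Thus $r_k\to r$, where $\omega_3r^3=|E|$, and $|B_r(x_k)\triangle E|\to0$. The centres $x_k$ must stay bounded, so $E$ is a ball. ∎

## 5. Proofs of Theorems 1 and 2

Put $p=n/3$, so that $\alpha=1-1/p$. For $n\ge4$ and $f\ge0$, on either space,
$$\big(\alpha c_nN(f)\big)^p=(p-1)\sup_{s>0}s^{p-1}\Phi_f(s).\tag{5.1}$$
To see this, note that $\Phi_f(s)=\sup_{|E|<\infty}\big(\int_Ef-s|E|\big)$, and that for $K,m>0$,
$$c_nKm^\alpha=\min_{s>0}\Big(sm+\frac{(\alpha c_nK)^p}{p-1}\,s^{1-p}\Big).$$
So $N(f)\le K$ if and only if $\Phi_f(s)\le(\alpha c_nK)^ps^{1-p}/(p-1)$ for all $s>0$. This is (5.1).

For $n=3$ we have instead $8\pi N(f)=\sup_{s>0}\Phi_f(s)$. In all dimensions, $N(f)$ depends monotonically on $\Phi_f$ and is lower semicontinuous under convergence in measure.

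### Proof of Theorem 2(a)

By these properties, Lemma 5(ii) and (2.4), we may assume $u_0\in C_c^\infty$. Let
$$\tau=t/m,\qquad f_j=(J_\tau^ju_0-b)_+,\qquad N_j=N(f_j),\qquad\mu_j(s)=|\{f_j>s\}|.$$
By Lemma 7, each $f_j$ is bounded and integrable, and $N_j$ is nonincreasing in $j$. By (3.1), (4.2) and Lemma 9,
$$\Phi_{f_j}(s)+\tau c_n\mu_j(s)^\alpha\le\Phi_{f_{j-1}}(s)\qquad\text{whenever }s>0\text{ and }\mu_j(s)>0.\tag{5.2}$$
We claim that
$$N_j^p+p\tau N_j^{p-1}\le N_{j-1}^p\qquad\text{whenever }N_j>0.\tag{5.3}$$
For $n=3$, let $s\downarrow0$ in (5.2).

For $n\ge4$, the function $s^{p-1}\Phi_{f_j}(s)$ attains its positive maximum at some $s>0$. Its right derivative there is nonpositive, and the right derivative of $\Phi_{f_j}$ is $-\mu_j$. Together with (5.1), this gives
$$\mu_j(s)\ge\frac{(p-1)\Phi_{f_j}(s)}{s}=\Big(\frac{\alpha c_nN_j}{s}\Big)^p.$$
Insert this in (5.2), multiply by $(p-1)s^{p-1}$, and use (5.1) again. Since $\alpha p=p-1$, we obtain (5.3).

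Fix $\delta>0$ and suppose $N_m\ge\delta$. Use (5.3) and the inequality $(1+x)^{1/p}\ge1+\frac xp(1+x)^{-\alpha}$ for $x\geq0$. For $1\le j\le m$ they give
$$N_{j-1}-N_j\ge\tau(1+p\tau/\delta)^{-\alpha}.$$
Hence $\limsup_{m\to\infty}N_m\le\max\{\delta,N_0-t\}$. Lower semicontinuity and $\delta\downarrow0$ prove the first assertion. Taking $b=0$, for both $u$ and $-u$, gives (1.2). ∎

**Remark.** For $n/3<q<\infty$ and $b>0$ we have $N((u_0-b)_+)\le c_n^{-1}(b^{p-q}\|u_0\|_q^q)^{1/p}$. So Theorem 2(a) also yields the smoothing estimate
$$\|u(t)\|_\infty\le(c_nt)^{-\frac n{3q-n}}\,\|u_0\|_q^{\frac{3q}{3q-n}}.$$

### Proof of Theorem 1(a) and Theorem 2(b), (c)

The solution in $D_0^1$ of $-\Delta\varphi_R=\mathbf 1_{B_R}$ is
$$\varphi_R(x)=\begin{cases}\dfrac{R^2}{2(n-2)}-\dfrac{|x|^2}{2n},&|x|\le R,\\[2mm] \dfrac{R^n|x|^{2-n}}{n(n-2)},&|x|\ge R.\end{cases}$$
Let $u_0\ge0$. Then $u(t)\ge0$ by (3.2). By (2.3) and Lemma 5(iii),
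$$\int u(t)\varphi_R\ge\int u_0\varphi_R-t\,n\omega_nR^{n-1}.\tag{5.4}$$

*Theorem 1(a).* For $n=3$, $2\varphi_R/R^2$ increases to $1$ as $R\to\infty$. Multiplying (5.4) by $2/R^2$ gives $\int u(t)\ge M-8\pi t$. Theorem 2(a) gives $\int u(t)\le(M-8\pi t)_+$. This proves Theorem 1(a), and with it Theorem 2(b) for $n=3$.

*Theorem 2(b) for $n\ge4$.* Take $u_0^k=\min\{|x|^{-3},k\}\mathbf 1_{B_k}$. Then
$$N(u_0^k)\le N(|x|^{-3})=\frac1{(n-1)(n-3)}.$$
On the other hand, (5.4) with $R=1$ gives
$$\liminf_kT^*(u_0^k)\ge\int_0^\infty\varphi_1(r)\,r^{n-4}\,dr=\frac1{2(n-2)(n-3)}-\frac1{2n(n-1)}+\frac1{n(n-2)}.$$
The right side equals $\frac1{(n-1)(n-3)}$, so the constant in (1.2) is optimal.

*Theorem 2(c).* We have $\varphi_R\ge R^2/(n(n-2))$ on $B_R$, and $c_n|B_R|^\alpha=n(n-1)\omega_nR^{n-3}$. So (5.4) gives
$$T^*(u_0)\ge\frac{n-1}{n(n-2)}\cdot\frac{\int_{B_R}u_0}{c_n|B_R|^\alpha}.$$
For radial nonincreasing $u_0$, the supremum over $R$ of the last fraction is $N(u_0)$. ∎

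### Proof of Theorem 1(b), (c)

(b) Let $T=M/(8\pi)$ and
$$w(t)=\liminf_{j\to\infty}W(\{u(t)>1/j\}).$$
For $0<t<T$ we have $u(t)\ne0$, so $w(t)\ge8\pi$ by Lemma 9. Theorem 8 and Fatou's lemma give $\int_0^Tw\le M=8\pi T$. Hence $w(t)=8\pi$ for a.e. $t\in(0,T)$.

Take such a $t$, and suppose that $\{u(t)>0\}$ has finite measure. Lower semicontinuity gives $W(\{u(t)>0\})\le8\pi$. By Lemma 9, this set is a ball.

(c) Balls keep their form by [9, Theorem 4]. Conversely, suppose that $u(t)$ is a multiple of a characteristic function for all small $t$. Since $u(t)\in L^1$, part (b) gives times $t_j\downarrow0$ with $u(t_j)=a_j\mathbf 1_{B_{r_j}(x_j)}$.

Here $0<a_j\le a$ by (3.2), and $a_j\omega_3r_j^3\to M$ by (a). Moreover $u(t_j)\to u_0\neq0$ in distributions. So along a subsequence $a_j$ has a positive limit, the radii converge, and the centres stay bounded. Therefore $u_0$ is a multiple of the characteristic function of a ball. ∎

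## 6. Proof of Theorem 3

On the torus, flat slabs have $\mathcal A=0$, so Lemma 9 fails. We use a version of it for sets of small perimeter. All constants in Steps 1–4 depend only on $n\geq5$.

**Step 1.** *There are $\varepsilon,c_0>0$ such that $D(E)\ge c_0|E|^\alpha$ whenever $|E|\le\frac12$ and $P(E)\le\varepsilon$.*

The Michael–Simon inequality [14] implies that a closed $(n-1)$-dimensional submanifold $\Sigma\subset\mathbb R^{2n}$, with mean curvature vector $\vec H$, satisfies $|\Sigma|^{(n-2)/(n-1)}\le C\int_\Sigma|\vec H|$. Embed $\mathbb T^n$ isometrically in $\mathbb R^{2n}$. For smooth $\Omega\subset\mathbb T^n$ we obtain
$$P(\Omega)^{\frac{n-2}{n-1}}\le C\int_{\partial\Omega}(|H|+1)\le CP(\Omega)^{1/2}\mathcal A(\Omega)^{1/2}+CP(\Omega).$$
If $P(\Omega)\le2\varepsilon$ and $\varepsilon$ is small, the last term can be absorbed on the left. The isoperimetric inequality on the torus then gives
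$$\mathcal A(\Omega)\ge cP(\Omega)^{\frac{n-3}{n-1}}\ge c'\min\{|\Omega|,1-|\Omega|\}^\alpha.$$

For $v_t=e^{t\Delta}\mathbf 1_E$ we have $\int_0^1P(\{v_t>\sigma\})\,d\sigma\le\varepsilon$. So the levels $\sigma\in[\frac18,\frac78]$ with $P(\{v_t>\sigma\})\le2\varepsilon$ form a set of measure at least $\frac14$. For all these levels,
$$|\{v_t>\sigma\}\triangle E|\le8\|v_t-\mathbf 1_E\|_1\to0\qquad(t\downarrow0).$$
Lemma 6 now proves the claim.

**Step 2.** *There is $C_1$ with the following property. Let $K,L>0$, and let $f\in\mathcal H$ satisfy*
$$TV(f)\le\varepsilon L,\qquad b\ge2\|f\|_1,\qquad N((f-b)_+)\le K.$$
*Then $N\big((S_{C_1K}f-b-2L)_+\big)\le K/2$.*

Let $\tau=t/m$ and $u_j=J_\tau^jf$. Fix $s>b$ and put $s'=s+2L$. Lemma 7 gives $\|u_j^+\|_1\le\|f\|_1$ and $N((u_j-b)_+)\le K$. Hence for $\sigma\in(s,s')$ and $1\le j\le m$ we have $|\{u_j>\sigma\}|\le\frac12$ and
$$|\{u_j>\sigma\}|^\alpha\ge|\{u_j>s'\}|^\alpha\ge\frac{\Phi_{u_j}(s')}{c_nK}\ge\frac{\Phi_{u_m}(s')}{c_nK}.$$

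Since $TV(u_j)\le\varepsilon L$, the coarea formula shows that $P(\{u_j>\sigma\})\le\varepsilon$ on a subset of $(s,s')$ of measure at least $L$. Use Step 1 on these levels, and $D\ge0$ on the others. Integrating (3.1) over $(s,s')$ and summing over $j$ yields
$$tLc_0\,\frac{\Phi_{u_m}(s')}{c_nK}\le\int_s^{s'}\Phi_f(\sigma)\,d\sigma\le2L\,\Phi_f(s).$$
Choose $t=C_1K$ with $C_1=2^{p+1}c_n/c_0$, and let $m\to\infty$. Then
$$\Phi_{S_tf}(s+2L)\le2^{-p}\Phi_f(s)\qquad\text{for all }s>b.$$
The claim follows from (5.1).

**Step 3: an $L^n$ bound.** Let $K=N(|u_0|)>0$. Since $n\ge5$, we have $2n/(n+2)<n/3$. Therefore $u_0\in\mathcal H$ and $\|u_0\|_1+\|u_0\|_{\mathcal H}\le CK$.

By (2.2) and (3.2), we can choose $L=C_2K$ so that $TV(u(t))\le\varepsilon L$ and $2\|u(t)\|_1\le L$ for all $t\ge K$. Apply Step 2 repeatedly, starting at time $K$ with $b=L$. The successive applications take times $C_1K,\ C_1K/2,\ C_1K/4,\dots$

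By (3.2), for all $t\ge t_1:=(1+2C_1)K$ and all $k\ge0$,
$$\Phi_{u(t)}\big((2k+1)L\big)\le c_nN\big((u(t)-(2k+1)L)_+\big)\le c_n2^{-k}K.$$
Also $\Phi_{u(t)}(0)\le CK$. It follows that
$$\int (u(t)^+)^n=n(n-1)\int_0^\infty s^{n-2}\Phi_{u(t)}(s)\,ds\le CK^n.$$
The same argument applies to $-u$. So $\|u(t)\|_n\le CK$ for $t\ge t_1$.

**Step 4: extinction.** We finish with an energy argument of the type used in [8]. Let $y=\|u\|_{\mathcal H}$ and $\vartheta=n/(2n-4)\in(\frac12,1)$. For $t\ge t_1$, interpolation and the Sobolev–Poincaré inequality give
$$y\le C\|u\|_{\frac{2n}{n+2}}\le C\|u\|_{\frac n{n-1}}^{\vartheta}\|u\|_n^{1-\vartheta}\le C\,TV(u)^\vartheta K^{1-\vartheta}.$$
Since $yy'=-TV(u)$, we get $(y^{4/n})'\le-cK^{4/n-1}$ as long as $y>0$. As $y(t_1)\le CK$, the solution vanishes by time $t_1+CK$.

**Step 5: optimality of the exponent.** Given $1\le q<n/3$, choose
$$3<\beta<\min\{n/q,(n+2)/2\}.$$
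Let $u_0$ be the mean-zero part of $|x|^{-\beta}\mathbf 1_{B_{1/4}}$. It lies in $L^q\cap L^{2n/(n+2)}$.

Fix a nonzero $0\le\zeta\in C_c^\infty(B_1)$, and apply (2.3) with $v=-\Delta[\zeta(\cdot/R)]$. For small $R$,
$$(u(t),v)\ge cR^{n-\beta}-CtR^{n-3}.$$
For each $t$, this is positive when $R$ is small enough. Hence $u(t)\ne0$ for all $t$. ∎

## 7. Proof of Theorem 4

### Parts (a) and (b)

Let $Z$ satisfy (1.3), and put $h=\operatorname{div}Z$. For large $|x|$, let $\eta_x$ be a standard radial mollifier centred at $x$, of radius $|x|/2$. The constant $\Delta h$ equals
$$\int\eta_x\Delta h=-\int Z\cdot\nabla\Delta\eta_x=O(|x|^{-3}),$$
so it is zero. The mean value property then gives
$$h(x)=-\int Z\cdot\nabla\eta_x=O(|x|^{-1}).$$
By elliptic regularity, $h$ is smooth up to $\partial\Omega$.

Let $G\supset\overline\Omega$ be bounded, open and smooth. The Gauss–Green formula for bounded fields with integrable divergence [2] gives
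$$\int_{G\setminus\Omega}h\le P(G)-P(\Omega).\tag{7.1}$$
Take $G=\{\operatorname{dist}(\cdot,\Omega)<r\}$ with $r$ small. In normal coordinates, the area element at distance $r$ is
$$1+rH+\tfrac{r^2}2(H^2-|A|^2)+O(r^3).$$
Since $h=H$ on $\partial\Omega$, (7.1) becomes
$$\int_{\partial\Omega}\Big(rH+\frac{r^2}2(H^2+\partial_\nu h)\Big)\le\int_{\partial\Omega}\Big(rH+\frac{r^2}2(H^2-|A|^2)\Big)+O(r^3).$$
Letting $r\downarrow0$ and using that $h$ is harmonic, we get
$$\mathcal A(\Omega)\le-\int_{\partial\Omega}\partial_\nu h=-\lim_{R\to\infty}\int_{\partial B_R}\partial_rh.\tag{7.2}$$

If $n=2$, then $\nabla h=O(|x|^{-2})$, so the right side of (7.2) vanishes. A closed plane curve cannot have identically zero curvature. This proves (a).

If $n=3$, the expansion of a decaying harmonic function gives $h=\beta/|x|+O(|x|^{-2})$ for some $\beta\in\mathbb R$. The right side of (7.2) is then $4\pi\beta$. Taking $G=B_R$ in (7.1) gives
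$$2\pi\beta R^2+O(R)\le4\pi R^2,$$
so $\beta\le2$. Hence $\mathcal A(\Omega)\le8\pi$. By (4.3), $\partial\Omega$ is connected and totally umbilic, so it is a round sphere. The converse is [9, Theorem 3]. This proves (b).

### Part (c)

We perturb the calibration of the exterior of $B_1$ found in [9]:
$$Z_*(r\theta)=z(r)\theta,\qquad z(r)=\frac{n-1}2r^{3-n}-\frac{n-3}2r^{1-n},\qquad h_*=\operatorname{div}Z_*=(n-1)r^{2-n}.$$
These formulas make sense for all $r>0$. For $n\ge4$, the function $z$ is positive and strictly decreasing on $[1,\infty)$, and
$$z(1)=1,\qquad z'(1)=0,\qquad z''(1)=-(n-1)(n-3)<0.$$
Fix $\delta\in(0,\frac12)$ such that $(z^2)''<0$ on $[1-\delta,1+\delta]$. Below, $o(1)$ denotes quantities that tend to zero with $\|\rho-1\|_{C^5}$.

Let $h$ be the harmonic function in $U$ that equals $H$ on $\partial\Omega$ and vanishes at infinity. Then $\nabla h\in L^2(U)$. The boundary values of $h-h_*$ are $o(1)$ in $C^3$. The maximum principle and Schauder estimates give
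$$|h-h_*|\le o(1)\,|x|^{2-n}\ \text{ in }U,\qquad\|h-h_*\|_{C^2(\overline U\cap B_4)}=o(1).$$

Let $\nu(\theta)$ be the normal at the point $\rho(\theta)\theta$. Let $\eta\in C_c^\infty((\frac14,3))$ equal $1$ on $[\frac12,2]$. Define
$$V(r\theta)=\eta(r)\big(\nu(\theta)-z(\rho(\theta))\theta\big),$$
$$y(r\theta)=r^{1-n}\int_{\rho(\theta)}^r(h-h_*-\operatorname{div}V)(s\theta)\,s^{n-1}ds,$$
and
$$Z=Z_*+V+y\,\theta.$$
Then $\operatorname{div}Z=h$ in $U$, and $Z=\nu$ on $\partial\Omega$. Since $\|V\|_{C^4}=o(1)$, we have $|y|\le o(1)\,r^{3-n}$ and
$$\|Z-Z_*\|_{L^\infty(U)}+\|Z-Z_*\|_{C^2(\overline U\cap B_2)}=o(1).$$

It remains to show that $|Z|\le1$. For $r\ge1+\delta$,
$$|Z|\le z(1+\delta)+o(1)<1.$$
On $\partial\Omega$ we have $|Z|^2=1$ and
$$\partial_\nu|Z|^2=2\nu\cdot\partial_\nu Z=2(\operatorname{div}Z-\operatorname{div}_{\partial\Omega}\nu)=2(h-H)=0.$$
So the full gradient of $|Z|^2$ vanishes on $\partial\Omega$. For $\rho(\theta)\le r\le1+\delta$,
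$$\partial_r^2|Z|^2=(z^2)''+o(1)<0.$$
Integrating twice along each ray gives $|Z|^2\le1$ in this region as well. Thus $Z$ satisfies (1.3). ∎
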